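# Eikonal quasinormal modes and precessing photon orbits of deformed Schwarzschild black holes without axisymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** For deformed Schwarzschild black holes, the correspondence between high-frequency quasinormal modes and trapped photon orbits has been identified at first order in the deformation, assuming axisymmetry. We remove both restrictions. We consider a massless scalar field and an arbitrary smooth stationary deformation of size $\epsilon$, confined to a radial shell, with frame dragging allowed and no spatial symmetry. The orbital planes of trapped photons then precess. The azimuthal number is replaced by a quantization rule for the area enclosed by the precessing normal, and the damping is set by the instability rate averaged over the precession. We prove that this rule gives the true quasinormal frequencies, with their multiplicities, up to an error $O(\epsilon/l)$, away from values associated with critical points of the precession. The result includes all orders in $\epsilon$ and any fixed number of overtones. It holds for multipoles $l$ between any two positive powers of $1/|\epsilon|$, and so includes the regime where many multiplets overlap.

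## I. INTRODUCTION

A disturbed black hole rings down through its quasinormal modes (QNMs), whose complex frequencies are fixed by the geometry [1]. The same geometry traps light on unstable orbits, which shape the image of the black hole. At high frequency the two phenomena are linked. The real part of a QNM frequency is the energy of a trapped orbit, and the damping rate is a half-integer multiple of its Lyapunov exponent. This eikonal correspondence goes back to Ref. [2] and has been worked out for spherical [3] and Kerr [4] black holes. It has been proved for the true QNMs of Schwarzschild [5] and slowly rotating Kerr–de Sitter [6] black holes. These analyses rely on separation of variables.

Chen, Chiang and Tsao [7] asked what remains when separability is lost. They considered axisymmetric deformations of Schwarzschild without frame dragging and used the projection method of Ref. [8]. At first order, they found that the peak of the effective potential lies at the averaged radius of the corresponding photon orbit. They left open the case of broken axisymmetry.

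Related work follows three lines. Perturbation theory at fixed multipole has been applied to tides and bumps [9–11] and extended to higher orders [12]. Penrose limits give eikonal frequencies near a chosen photon orbit [13], including circular orbits of non-separable metrics [14]. Without any symmetry, Dyatlov [15] proved that the least damped QNMs of perturbed Kerr–de Sitter spacetimes lie in a band and obey a Weyl law, but this does not locate individual modes. The classical dynamics on a perturbed photon shell is studied in Ref. [16]. To our knowledge, no quantization rule for individual QNMs is known for a general stationary deformation.

There are two obstacles. First, the azimuthal number is not conserved, so the $2l+1$ modes of a multiplet mix. Second, a multiplet has width of order $\epsilon l$, so different multiplets overlap once $\epsilon l\gtrsim1$. We will overcome both and obtain

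$$
\omega=\omega_{nl}+\epsilon\left[\left(l+\tfrac12\right)F_\epsilon(\gamma)-i\left(n+\tfrac12\right)\langle G_\epsilon\rangle_\gamma\right]+O(\epsilon/l).
\tag{1.1}
$$

Here $\omega_{nl}$ is the Schwarzschild frequency of overtone $n$. The functions $F_\epsilon$ and $G_\epsilon$ live on the sphere of orbital planes, and $\gamma$ is a level curve of $F_\epsilon$ enclosing a quantized area. The precise statement is the Theorem of Sec. V. Its error is smaller, by a factor $1/l$, than the spacing of levels within a multiplet.

Several of our tools come from spectral theory. Averaging over a periodic flow is due to Weinstein [17]. Its non-selfadjoint version, and the exclusion of critical flow averages, follow Hitrik, Sjöstrand and Vũ Ngọc [18]. The reduction of a resonance problem to its trapped set appears in Refs. [15,19]. The use of a ladder operator to gain damping is from Ref. [20], and the averaging of damping by conjugation is from Ref. [21].

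The paper is organized as follows. Section II reviews geometric optics. Section III introduces the spacetime and puts the photon Hamiltonian in normal form. Section IV reduces the Klein-Gordon equation to an operator on the sphere, whose spectrum is found in Sec. V. Section VI identifies the correspondence with photon orbits, Sec. VII gives examples, and Sec. VIII concludes. We use units with $3\sqrt3M=1$, and write $L=l+\frac12$, $\nu=n+\frac12$ and $D_x=-i\partial_x$. Poisson brackets are normalized by $\dot a=\{H,a\}$.

## II. GEOMETRIC OPTICS APPROXIMATION

In a stationary spacetime, photons move in coordinate time according to the Hamiltonian $H=-p_t$. Let $x$ be the Schwarzschild tortoise coordinate, with $x=0$ at $r=3M$, and let $\xi$ be its momentum. With $(y,\eta)\in T^*S^2$,

$$
H_0=\sqrt{\xi^2+V(x)|\eta|^2},\qquad V=\frac{f}{r^2}=1-x^2+\frac{2x^3}{3\sqrt3}+O(x^4),
\tag{2.1}
$$

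where $f=1-2M/r$. The trapped set is $K=\{x=\xi=0\}$. Its orbits are great circles, each labeled by its oriented unit normal $\mathbf e$. Their frequency and Lyapunov exponent both equal one, and $\omega_{nl}=L-i\nu+O(1/l)$.

To pass from rays to waves we use the standard pseudodifferential calculus on half-densities [22]. Let $\Psi^k$ denote the operators of order $k$. Suppose $A$ and $B$ have principal symbols $a,b$ and subprincipal symbols $a_1,b_1$. Then $AB$ has subprincipal symbol $ab_1+a_1b-\frac i2\{a,b\}$. The operator $i[A,B]$ has principal symbol $\{a,b\}$ and subprincipal symbol $\{a,b_1\}+\{a_1,b\}$.

If $B\in\Psi^1$ is self-adjoint, conjugation by $e^{iB}$ transports principal symbols along the flow of $b$. If also $b_1=0$, it preserves the vanishing of subprincipal symbols.

Finally, let $\Lambda=(-\Delta_{S^2}+\frac14)^{1/2}$. It equals $L$ on the space $\mathcal H_l$ of spherical harmonics of degree $l$. Any homogeneous function of $(|\eta|,\mathbf e)$ can be quantized by an operator commuting with $\Lambda$, by averaging a quantization over $e^{it\Lambda}$ [17]. For a real symbol, the operator can be taken self-adjoint with vanishing subprincipal symbol.

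## III. DEFORMED SCHWARZSCHILD SPACETIME

We consider stationary metrics

$$
g_{\mu\nu}=g^{\rm Schw}_{\mu\nu}+\epsilon h_{\mu\nu}+O(\epsilon^2)
\tag{3.1}
$$

that satisfy two assumptions: (i) they are smooth in position and in $\epsilon$, and (ii) they equal Schwarzschild outside a fixed shell $r_1<r<r_2$, with $2M<r_1<3M<r_2$. The shell can be as wide as desired. All ten components may depend on $(r,\theta,\varphi)$, and no field equations are imposed.

### A. Coordinates near the photon sphere

Let $s(x)=\operatorname{sgn}(x)\sqrt{1-V}=x+O(x^2)$. The canonical transformation generated by $|\eta|\int_0^x s$ replaces $\xi$ by $\xi+s|\eta|$. It turns $H_0$ into

$$
\sqrt{|\eta|^2+2s\xi|\eta|+\xi^2}=|\eta|+s\xi+O(\xi^2).
$$

A smooth change of $x$ turns $s\partial_x$ into $x\partial_x$. Keeping the same names for the new coordinates, we have

$$
H=|\eta|+x\xi+O(\xi^2)+O(\epsilon).
\tag{3.2}
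$$

The rays that leave the photon sphere now lie on $\xi=0$.

Let $X=\{|\eta|,\cdot\}$ generate the $2\pi$-periodic great-circle flow $\phi_t$. For a function $b(x,y,\eta)$,

$$
\{|\eta|+x\xi,\;b\,\xi^k\}=\left[(X+x\partial_x-k)b\right]\xi^k .
$$

**Lemma 1.** *For any smooth homogeneous $q(x,y,\eta)$ and integer $k\ge0$, there are smooth homogeneous $b(x,y,\eta)$ and $z(|\eta|,\mathbf e)$ such that*

$$
(X+x\partial_x-k)b=q-z\,x^k .
\tag{3.3}
$$

*Proof.* Write $q=\sum_{j\le k}q_jx^j+\tilde q$ with $\tilde q=O(x^{k+1})$. Let $z$ be the average of $q_k$ over $\phi_t$. Direct differentiation shows that

$$
b=-\sum_{j<k}x^j\!\int_0^\infty\! e^{(j-k)t}q_j\circ\phi_t\,dt+\frac{x^k}{2\pi}\int_0^{2\pi}\! t\,(q_k-z)\circ\phi_t\,dt+\int_{-\infty}^0\! e^{-kt}\,\tilde q\big(e^tx,\phi_t(y,\eta)\big)\,dt
$$

solves Eq. (3.3). The integrals converge with all derivatives, because $\phi_t$ is periodic and $\tilde q=O(x^{k+1})$. ∎

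### B. Normal form

Give $\xi$ weight one and $\epsilon$ weight two. The bracket with $|\eta|+x\xi$ preserves weight. The bracket of terms with weights $p$ and $p'$ has weight at least $p+p'-1$.

The remaining terms of Eq. (3.2) have weight at least two. By Lemma 1, a generator of weight $p\geq2$ reduces the weight-$p$ part of $H$ to a sum of terms $\epsilon^jz(|\eta|,\mathbf e)(x\xi)^k$. Its other effects have higher weight. We determine the generator inductively and sum it by Borel's lemma. This gives a homogeneous canonical transformation near $K$, smooth in $\epsilon$, after which

$$
H\sim\sum_{k\ge0}z_k(|\eta|,\mathbf e;\epsilon)\,(x\xi)^k .
\tag{3.4}
$$

The remainder is *flat*, meaning that it vanishes to infinite order at $\xi=\epsilon=0$. We make all choices rotation invariant at $\epsilon=0$.

By homogeneity, the first two coefficients have the form

$$
z_0=|\eta|\,\big[1+\epsilon F_\epsilon(\mathbf e)\big],\qquad z_1=1+\epsilon G_\epsilon(\mathbf e).
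\tag{3.5}
$$

This defines the smooth real functions $F_\epsilon$ and $G_\epsilon$. Their Taylor coefficients in $\epsilon$ follow from the quadratures of Lemma 1. The leading terms $F_0$ and $G_0$ are given in Sec. VI.

## IV. KLEIN-GORDON EQUATION

We study $\Box\psi=0$. Fix an integer $N\ge1$ and $0<\delta<1$. For a small parameter $\hbar$, consider

$$
\omega\in\mathcal O=\left\{|\operatorname{Re}\omega-\hbar^{-1}|<1,\;\; -N-\tfrac34<\operatorname{Im}\omega<1\right\},\qquad |\epsilon|\le\hbar^\delta .
\tag{4.1}
$$

We write $O(\hbar^\infty)$ for a quantity smaller than every power of $\hbar$. By Eq. (4.1), anything that is $O(\epsilon^\infty)$ is also $O(\hbar^\infty)$.

### A. Normal form of the wave operator

Setting $\psi=e^{-i\omega t}(\sqrt{-g}\,|g^{tt}|)^{-1/2}u$ gives $P(\omega)u=0$, where

$$
P(\omega)=\mathcal D-(\omega-\mathcal C)^2 .
$$

The operators $\mathcal C$ and $\mathcal D$ are symmetric, of orders one and two, with vanishing subprincipal symbols. Their principal symbols $c$ and $d^2$ satisfy $H=c+d$, with $d>0$.

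Near $K$ we solve $\mathcal Y^2+[\mathcal Y,\mathcal C]=\mathcal D$ order by order, with $\mathcal Y$ having principal symbol $d$. Then

$$
P(\omega)=(\mathcal Y-\mathcal C+\omega)(\mathcal Y+\mathcal C-\omega),
$$

and the first factor is elliptic. The rules of Sec. II give $-\frac i2\{H,\ln d\}$ for the subprincipal symbol of $\mathcal Y+\mathcal C$. Conjugation by an operator with symbol $(H/d)^{1/2}$ removes it.

We next quantize the transformations of Sec. III, using generators with vanishing subprincipal symbols. Let $I=\frac12(xD_x+D_xx)$. The conjugated operator has principal symbol (3.4) and vanishing subprincipal symbol. Up to flat terms, it therefore equals $\sum_k\hat z_kI^k$ plus an operator of order $-1$.

A residual term of order $-j\le-1$ is treated by conjugating with $1+iB$, where $B\in\Psi^{-j}$. This changes its symbol by $\{H,b\}$ and otherwise affects only lower orders. Applying Lemma 1 weight by weight brings the residual to normal form as well. After summing over $j$, we obtain near $K$

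$$
P(\omega)W=E(\omega)(\mathsf H-\omega),\qquad \mathsf H\sim\sum_{k\ge0}Y_kI^k .
\tag{4.2}
$$

Here $W$ and $E(\omega)$ are microlocally invertible, and $E$ is holomorphic in $\omega$. The operators $Y_k\in\Psi^{1-k}(S^2)$ are smooth in $\epsilon$, commute with $\Lambda$, and have principal symbols $z_k$. Both $\mathsf H$ and $Y_0$ have vanishing subprincipal symbols.

Now move every $x$ to the left of every $D_x$, and Taylor expand the flat remainder in $\xi$. This gives

$$
\mathsf H=\sum_{k\le N}Y'_k\,x^kD_x^k+\mathsf M D_x^{N+1}+O(\hbar^\infty),
\tag{4.3}
$$

where the $Y'_k$ commute with $\Lambda$ and $\mathsf M\in\Psi^{-N}$. We will use two consequences, both valid up to $O(\hbar^\infty)$.

First, $Ix^n=-i\nu x^n$. Hence, for $n\le N$ and any function $v$ on the sphere,

$$
\mathsf H(x^nv)=x^nZ_nv,\qquad Z_n\sim\sum_k(-i\nu)^kY_k=Y_0-i\nu Y_1+\Psi^{-1}.
\tag{4.4}
$$

Second, commuting $D_x^{N+1}$ through Eq. (4.3) gives

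$$
D_x^{N+1}\mathsf H=\tilde{\mathsf H}D_x^{N+1}.
\tag{4.5}
$$

The operator $\tilde{\mathsf H}$ has the same principal symbol as $\mathsf H$. Since $D_xI=(I-i)D_x$, its subprincipal symbol on $\xi=0$ is $-i(N+1)z_1$.

### B. Outgoing boundary conditions

We define QNMs in the standard way, by regularity at the future horizon [23] and complex scaling at large $r$ [24]. Both conditions are imposed outside the shell. They extend $\hbar^2P(\omega)$ to a holomorphic Fredholm family $\mathcal P(\omega)$ on Sobolev spaces. The QNMs are the points where $\mathcal P$ is not invertible, counted with algebraic multiplicity.

Let $Q\ge0$ be a semiclassical operator that is microsupported close to $K\cap\{\hbar|\eta|=1\}$ and elliptic on that set. We need the standard nontrapping estimate in the following form.

**Lemma 2.** *For small $\hbar$, the inverse $\mathcal R(\omega)=(\mathcal P(\omega)-iQ)^{-1}$ exists, is holomorphic in $\mathcal O$, and is bounded by a power of $\hbar^{-1}$. If a source is microsupported in a compact subset of the phase space over the shell, then within the shell its image under $\mathcal R$ is $O(\hbar^\infty)$ away from that subset and the Schwarzschild rays of energy $\hbar^{-1}$ that run forward from it.*

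*Proof.* Outside the shell the operator is that of Schwarzschild. The high-energy estimates at the horizon and in the scaling region, from Ref. [23] and Sec. 4 of Ref. [24], therefore apply unchanged.

Follow a ray of energy $\hbar^{-1}$ from inside the shell in either time direction. In bounded time, it either reaches the elliptic set of $Q$ or leaves the shell for good. This property is stable under small deformations. Ellipticity and propagation of singularities [22] then join the estimates, for the operator and for its adjoint, and give the bounded inverse. The same propagation gives the last assertion, because the deformed rays converge to the Schwarzschild rays as $\hbar\to0$. ∎

### C. Effective operator

Fix a small $\kappa>0$, and let $\Pi$ project onto the spherical harmonics with $|\hbar L-1|\le\kappa$. Let $\mathcal V$ be the finite-dimensional space of polynomials $\sum_{n\le N}x^nv_n$ with $v_n=\Pi v_n$. On $\mathcal V$, let $Z$ act as $Z_n$ on each coefficient.

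**Proposition.** *Under Eq. (4.1), the QNMs in $\mathcal O$ are, with multiplicity, the zeros of $\det\mathcal E(\omega)$, where $\mathcal E$ is holomorphic and*

$$
\mathcal E(\omega)=\omega-Z+O(\hbar^\infty)\quad\text{on }\mathcal V.
\tag{4.6}
$$

*Proof.* Fix $\rho\ll\kappa$, and work in the region $|x|,\hbar|\xi|<4\rho$, $|\hbar|\eta|-1|<4\kappa$. Let $\tilde u$ be $W^{-1}u$, microlocalized to a slightly larger region. Choose $Q$ microsupported where $|x|,\hbar|\xi|<\rho/4$ and $|\hbar|\eta|-1|<\kappa/2$.

Take a cutoff $\chi(x)$ equal to one on $|x|\le2\rho$ and supported in $|x|<3\rho$. Take also $\chi_n$ supported in $|x|<\rho$, with $\int\chi_nx^{n'}dx=\delta_{nn'}$ for $n,n'\le N$. Absorbing $\hbar^2$ into $E$, define

$$
I_-w=E(\omega)(\chi w),\qquad I_+u=\sum_{n\le N}x^n\,\Pi\!\int\chi_n\tilde u\,dx ,
$$

and consider the system

$$
\mathcal Pu+I_-w=\Phi,\qquad I_+u=v,\qquad v,w\in\mathcal V .
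\tag{4.7}
$$

Call a quantity *controlled* if it is bounded by a fixed power of $\hbar^{-1}$ times $\|\Phi\|+\|v\|$, plus $O(\hbar^\infty)(\|u\|+\|w\|)$. The first three steps show that $u$ and $w$ are controlled.

*Step 1: away from $\xi=0$.* We have

$$
u=\mathcal R(\Phi-I_-w-iQu).
\tag{4.8}
$$

The term $I_-w$ is microsupported on $\xi=0$. Near $K$, $|\xi|$ decreases along rays, and rays that escape do not return. By Lemma 2, $\tilde u$ is controlled where $\hbar|\xi|\ge\rho/2$.

*Step 2: the derivative $U=D_x^{N+1}\tilde u$.* On $|x|<2\rho$, the operator $D_x^{N+1}$ annihilates $\chi w$. By Eq. (4.5), $(\tilde{\mathsf H}-\omega)U$ is controlled there. In particular, $U$ is controlled where $\hbar H\ne1$, by ellipticity.

Let $a=a_1(x)a_2(\hbar\xi)a_3(\hbar|\eta|)$ be a product of bump functions. We take $a=1$ near the set $|x|,\hbar|\xi|\le\rho$, $|\hbar|\eta|-1|\le2\kappa$, and $a_1$ supported in $|x|<2\rho$ with $xa_1'\le0$. Up to an $O(\hbar)$ term, $\operatorname{Im}\langle(\tilde{\mathsf H}-\omega)U,\hat a^2U\rangle$ is the expectation in $U$ of an operator with symbol

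$$
\tfrac12\{H,a^2\}+\big(\operatorname{Im}\tilde{\mathsf H}_{\rm sub}-\operatorname{Im}\omega\big)a^2 .
$$

For small $\rho$ and $\epsilon$, Eqs. (4.1) and (4.5) show that the coefficient of $a^2$ is at most $-1/8$. The term containing $a_1'$ is nonpositive, because $\dot x$ has the sign of $x$ on its support. The terms containing $a_2'$ and $a_3'$ are supported where $U$ is already controlled.

The sharp Gårding inequality therefore bounds $\|\hat aU\|$ by controlled terms plus $O(\hbar^{1/2})$ times the same norm with a slightly larger cutoff. Iterating with nested cutoffs shows that $U$ is controlled where $a=1$.

*Step 3: the remaining unknowns.* On $|x|\le\rho$, the function $\Pi\tilde u$ is determined by its derivative $\Pi U$ and its $N+1$ moments $I_+u=v$. It is therefore controlled.

Next, apply $\Pi\int\chi_n\,dx$ to the equation $(\mathsf H-\omega)\tilde u+\chi w=E^{-1}\Phi$. By Eq. (4.3), this expresses $w$ in terms of $\Pi\tilde u$, $U$ and $\Phi$, so $w$ is controlled. The term $Qu$ depends only on $\Pi\tilde u$ for $|x|\le\rho$, up to $O(\hbar^\infty)$. Equation (4.8) now controls $u$.

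Absorbing the $O(\hbar^\infty)$ terms shows that the system (4.7) is injective. It has index zero, because $\mathcal P$ is invertible up to the compact operator $Q$. It thus has a polynomially bounded inverse.

Let $\mathcal E(\omega)v$ be the solution $w$ for $\Phi=0$. The Schur complement formula identifies the zeros of $\det\mathcal E$ with the QNMs, including multiplicities [25].

*Step 4: computation of $\mathcal E$.* By Eq. (4.4),

$$
(\mathsf H-\omega)\chi v=\chi(Z-\omega)v+[\mathsf H,\chi]v .
$$

The last term is microsupported on $\xi=0$, $|x|\ge2\rho$, where rays move away from $K$. By Lemma 2, $\mathcal RE[\mathsf H,\chi]v$ is annihilated by $Q$ and by $I_+$, up to $O(\hbar^\infty)$. Hence

$$
u=W\chi v-\mathcal RE[\mathsf H,\chi]v,\qquad w=(\omega-Z)v
$$

solve Eq. (4.7) with $\Phi=0$, up to $O(\hbar^\infty)$. The polynomial bound on the inverse gives Eq. (4.6). ∎

At $\epsilon=0$, rotation invariance makes $Z_n$ a scalar on $\mathcal H_l$. By the Proposition, this scalar is $\omega_{nl}+O(\hbar^\infty)$. Smoothness in $\epsilon$ and Eq. (4.4) then give

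$$
Z_n\big|_{\mathcal H_l}=\omega_{nl}+\epsilon\,T+O(\epsilon\hbar)+O(\hbar^\infty),\qquad T=\hat F-i\nu\hat G .
\tag{4.9}
$$

Here $\hat F$ and $\hat G$ are self-adjoint and commute with $\Lambda$. Their symbols are $|\eta|F_\epsilon$ and $G_\epsilon$, and $\hat F$ has vanishing subprincipal symbol.

## V. EIKONAL LIMIT

### A. Quantization rule

The symbol $|\eta|F_\epsilon$ generates the precession flow

$$
\dot{\mathbf e}=\nabla F_\epsilon\times\mathbf e
\tag{5.1}
$$

on the sphere of normals. We call a connected component of a level set *regular* if it contains no critical point, and *critical* otherwise. A regular component $\gamma$ is a closed orbit of Eq. (5.1). We write $\langle\cdot\rangle_\gamma$ for the time average along it.

The curve $\gamma$ is *quantized* if the solid angle it encloses satisfies

$$
L\,\operatorname{Area}(\gamma)\in2\pi\left(\mathbb Z+\tfrac12\right).
\tag{5.2}
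$$

Either side of $\gamma$ may be used. For each quantized curve and each $n\le N$, define

$$
\omega_{nl\gamma}=\omega_{nl}+\epsilon\left[LF_\epsilon(\gamma)-i\nu\langle G_\epsilon\rangle_\gamma\right].
\tag{5.3}
$$

Critical components must be set aside. Let $\Sigma\subset\mathbb R^2$ consist of the pairs $(F_0(C),\int G_0\,d\mu)$, where $C$ is a critical component of $F_0$ and $\mu$ is an invariant probability measure on $C$. Suppose, for example, that $F_0$ is a Morse function and that each critical component contains one critical point. Then $\Sigma$ is the finite set of values of $(F_0,G_0)$ at the critical points.

Fix a margin $\sigma>0$. For each $(n,l)$, define real numbers $F_*,G_*$ by

$$
\omega=\omega_{nl}+\epsilon(LF_*-i\nu G_*).
$$

We call $\omega$ *admissible* if $(F_*,G_*)$ is at distance at least $\sigma$ from $\Sigma$ for every $(n,l)$ with $n\le N$.

**Theorem.** *Fix the family (3.1) and the numbers $N,\delta,\sigma$. There is a constant $C$ such that the following holds for all small $\hbar$ and all $\hbar^{1/\delta}\le|\epsilon|\le\hbar^\delta$. Draw a disc of radius $C|\epsilon|\hbar$ around each $\omega_{nl\gamma}$.*

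*(a) Every admissible QNM in $\mathcal O$ lies in one of the discs.*

*(b) Consider a connected component of the union of the discs that lies in $\mathcal O$ and consists of admissible points. It contains exactly as many QNMs as frequencies $\omega_{nl\gamma}$, both counted with multiplicity.*

The range of the Theorem is $|\epsilon|^{-\delta}\lesssim l\lesssim|\epsilon|^{-1/\delta}$, with $\delta$ as small as we like. The rest of this section proves it.

### B. Regular curves

The regular components of $F_0$ fill a disjoint union of open annuli. We choose a finite union $\mathcal A$ of closed subannuli with the following property. For every component outside the interior of $\mathcal A$, all its pairs $(F_0,\int G_0\,d\mu)$ lie within $\sigma/2$ of $\Sigma$.

Such a choice exists by compactness. Otherwise, let $\mathcal A$ exhaust the regular set and take a limit of the offending components and measures. The limit is an invariant measure on a connected subset of a level set. That subset cannot meet a regular curve, so it lies in a critical component, which is a contradiction.

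The annuli persist for $F_\epsilon$. The same argument with $\epsilon\to0$ shows that curves outside them give only inadmissible discs.

We use the Bohr–Sommerfeld theorem for the commuting self-adjoint operators $\Lambda$ and $\hat F$, whose subprincipal symbols vanish [26]. It provides orthonormal vectors $\psi_\gamma\in\mathcal H_l$, one for each curve in a slightly larger union $\mathcal A'$ whose torus satisfies the action conditions. These vectors have three properties:

1. Each $\psi_\gamma$ is microlocalized on the torus over $\gamma$.
2. Each is an eigenvector of $\hat F$ up to $O(\hbar^\infty)$, with eigenvalue $LF_\epsilon(\gamma)+O(\hbar)$.
3. Any operator microsupported over $\mathcal A$ and commuting with $\Lambda$ maps $\mathcal H_l$ into their span, up to $O(\hbar^\infty)$.

The action conditions are $|\eta|=L$ and Eq. (5.2). Indeed, for a circle of latitude the second condition is $Le_z=m\in\mathbb Z$, which is Eq. (5.2). Deforming this circle into $\gamma$ changes the action by $L$ times the area swept out, and leaves the Maslov index unchanged.

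Next choose a smooth real $\beta(\mathbf e)$ such that $\dot\beta=\nu(\langle G_\epsilon\rangle_\gamma-G_\epsilon)$ along Eq. (5.1), on a neighborhood of $\mathcal A'$. This is possible because the right-hand side has zero mean on each curve. Then

$$
e^{-\hat\beta}Te^{\hat\beta}=T'+O(\hbar),\qquad T'=\hat F-i\nu\hat G',\qquad G'=G_\epsilon+\dot\beta/\nu .
$$

The conjugation and its inverse are uniformly bounded. The functions $G'$ and $G_\epsilon$ have the same integral against every invariant measure.

On each annulus of $\mathcal A'$, $G'$ is a function of $F_\epsilon$. Hence $\hat G'$ is microlocally a function of $\hat F\Lambda^{-1}$ there, modulo $\Psi^{-1}$. Both $T'$ and its adjoint are therefore diagonal on the span of the $\psi_\gamma$, up to $O(\hbar)$ in operator norm. We conclude that

$$
T'=\operatorname{diag}_\gamma\big[LF_\epsilon(\gamma)-i\nu\langle G_\epsilon\rangle_\gamma\big]\oplus T_\perp+O(\hbar),
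\tag{5.4}
$$

where $T_\perp$ is the compression of $T'$ to the orthogonal complement.

### C. Remaining states

We claim that

$$
\big\|(T_\perp-LF_*+i\nu G_*)^{-1}\big\|\le C'
\tag{5.5}
$$

whenever $(F_*,G_*)$ is at distance at least $\sigma$ from $\Sigma$. This is clear for large $|F_*|$ or $|G_*|$, by considering the Hermitian or anti-Hermitian part.

If the claim fails, there is a sequence with $\hbar\to0$ and $(F_*,G_*)$ convergent, together with unit vectors $v$ orthogonal to all $\psi_\gamma$, such that

$$
(T'-LF_*+i\nu G_*)v\to0 .
\tag{5.6}
$$

Along a subsequence, $\langle\hat av,v\rangle\to\int a\,d\mu$ for all smooth $a(\mathbf e)$, where $\mu$ is a probability measure. Dividing Eq. (5.6) by $L$ shows that $\mu$ is supported on $F_0=F_*$. By property 3, it vanishes on the interior of $\mathcal A$.

Pair Eq. (5.6) with $\hat av$, for real $a$, and take the imaginary part. In the limit,

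$$
\int\big[\dot a+2\nu(G_*-G')a\big]\,d\mu=0 .
$$

Integrating this transport equation along the flow of $F_0$ gives

$$
\int\exp\Big(2\nu\int_0^t\big[G_*-G'(\mathbf e(t'))\big]dt'\Big)\,d\mu(\mathbf e)=1\qquad\text{for all real }t.
\tag{5.7}
$$

Consider any level component that meets the support of $\mu$. The limits of forward and backward time averages of $G'$ on it lie in the closed interval of its invariant averages. By the choice of $\mathcal A$, this interval does not contain $G_*$.

The integrand of Eq. (5.7) thus diverges at each point of the support, either as $t\to+\infty$ or as $t\to-\infty$. One of these alternatives holds on a set of positive measure. Fatou's lemma then contradicts Eq. (5.7), which proves Eq. (5.5).

### D. Counting the modes

Combine Eqs. (4.6), (4.9) and (5.4), and use $|\epsilon|\ge\hbar^{1/\delta}$. After a bounded conjugation,

$$
\mathcal E(\omega)=\mathcal E_0(\omega)+O(\epsilon\hbar),\qquad
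\mathcal E_0=\bigoplus_{n,l}\Big[\operatorname{diag}_\gamma(\omega-\omega_{nl\gamma})\oplus(\omega-\omega_{nl}-\epsilon T_\perp)\Big].
$$

At an admissible point outside the open discs, Eq. (5.5) gives

$$
\|\mathcal E_0^{-1}\|\le\max\{(C|\epsilon|\hbar)^{-1},\,C'|\epsilon|^{-1}\}.
$$

For large $C$ and small $\hbar$, we therefore have $\|\mathcal E_0^{-1}(\mathcal E-\mathcal E_0)\|<1$. This proves (a).

The same bound holds on the boundary of a component as in (b). By the argument principle, $\det\mathcal E$ and $\det\mathcal E_0$ have equally many zeros inside it. The blocks $T_\perp$ contribute none, by Eq. (5.5). This proves (b). ∎

## VI. EIKONAL CORRESPONDENCE WITH PHOTON ORBITS

### A. Precessing orbits

By Eq. (3.4), the set $x=\xi=0$ of the normal-form coordinates is invariant under the photon flow, up to $O(\epsilon^\infty)$. On it, $|\eta|$ is conserved and $\mathbf e$ follows Eq. (5.1) at a rate proportional to $\epsilon$. A trapped photon thus moves on a torus specified by $|\eta|=L$ and a curve $\gamma$.

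Transverse displacements grow at the instantaneous rate $z_1$. The energy and Lyapunov exponent of the torus are therefore

$$
E_\gamma=L[1+\epsilon F_\epsilon(\gamma)],\qquad\lambda_\gamma=1+\epsilon\langle G_\epsilon\rangle_\gamma .
$$

Homogeneous canonical transformations preserve the integrals $\oint p\cdot dq$. Equation (5.2) is thus the Bohr–Sommerfeld condition for this torus in the original phase space. For admissible modes, the Theorem says

$$
\omega\simeq E_\gamma-i\left(n+\tfrac12\right)\lambda_\gamma+\big(\omega_{nl}-L+i\nu\big),
\tag{6.1}
$$

with discs of radius $O(\epsilon/l)$. The last bracket is the $O(1/l)$ correction already present in Schwarzschild. This is the eikonal correspondence to all orders in the deformation.

### B. First order and the averaged radius

We now return to the original coordinates of Eq. (2.1). Varying the null condition gives $H=H_0+\epsilon H_1+O(\epsilon^2)$, with

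$$
H_1=-\frac{H_0}{2f}\,h_{\mu\nu}\frac{dx^\mu}{dt}\frac{dx^\nu}{dt}.
\tag{6.2}
$$

The velocities are those of the Schwarzschild flow. Let $\bar H_1(x,\xi;\mathbf e)$ be the average of $H_1$ over rotations about $\mathbf e$, at $|\eta|=1$.

The first-order normal form is the resonant part of $H_1$ in the coordinates that normalize $H_0$. Those coordinates are rotation invariant, so we may replace $H_1$ by $\bar H_1$ from the start. For each $\mathbf e$, the coefficients $z_0$ and $z_1$ are then the critical value and instability rate of the radial Hamiltonian $H_0+\epsilon\bar H_1$.

Through cubic order,

$$
H_0=1+\tfrac12(\xi^2-x^2)+\frac{x^3}{3\sqrt3}.
$$

The critical point moves to $x=\epsilon\partial_x\bar H_1$, $\xi=-\epsilon\partial_\xi\bar H_1$. The squared instability rate is minus the Hessian determinant there. Using $\partial_x^2+\frac2{\sqrt3}\partial_x=3M^2\partial_r^2+4M\partial_r$ at $r=3M$, we find

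$$
F_0=\bar H_1,\qquad G_0=\tfrac12\left(\partial_\xi^2-3M^2\partial_r^2-4M\partial_r\right)\bar H_1,
\tag{6.3}
$$

evaluated at $r=3M$, $\xi=0$. In particular, $F_0$ is a great-circle average of the deformation. Replacing $F_\epsilon,G_\epsilon$ by $F_0,G_0$ in Eq. (5.3) adds an error $O(\epsilon^2l)$. First-order theory is thus guaranteed to resolve individual levels when $|\epsilon|l\ll1$.

On a trapped orbit, $\dot\xi=x-\epsilon\partial_xH_1+O(\epsilon^2)$, and $\xi$ changes by $O(\epsilon^2)$ over one revolution. The mean of $x$ over a revolution is therefore $\epsilon\partial_x\bar H_1+O(\epsilon^2)$, which is the position of the radial peak. The averaged-radius relation of Ref. [7] thus holds for every stationary deformation. Without axisymmetry, however, this radius depends on $\mathbf e$ and drifts as the plane precesses.

## VII. EXAMPLES

In each example, the deformation is cut off away from the photon sphere. The results do not depend on the cutoff.

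### A. Axisymmetric deformations

Let $g_{tt},g_{rr},g_{\theta\theta},g_{\varphi\varphi}$ be multiplied by $1+\epsilon A$, $1+\epsilon B$, $1+\epsilon C$, $1+\epsilon D$, respectively. Let $(\tau_\theta,\tau_\varphi)$ be the unit tangent of a great circle, and let an overbar denote the average around it. Equations (6.2) and (6.3) give

$$
w(r,\mathbf e)=\overline{A-C\tau_\theta^2-D\tau_\varphi^2},\qquad F_0=\frac w2,\qquad G_0=\frac{\overline{A-B}}2-\frac{3M^2\partial_r^2w+4M\partial_rw}4,
\tag{7.1}
$$

with $F_0$ and $G_0$ evaluated at $r=3M$. These formulas do not require axisymmetry.

In the axisymmetric case, the level curves are circles $e_z=\alpha$, and Eq. (5.2) gives $\alpha=m/L$. Here $\tau_\varphi^2=\alpha^2/\sin^2\theta$, and

$$
\overline{\cos^{2k}\theta}=4^{-k}\binom{2k}{k}(1-\alpha^2)^k,\qquad
\overline{\tau_\varphi^2\cos^{2k}\theta}=\alpha^2\,{}_2F_1\!\left(1,k+\tfrac12;k+1;1-\alpha^2\right)\overline{\cos^{2k}\theta}.
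$$

Substitution shows that $L^2V(1+\epsilon w)$ is the eikonal potential of Ref. [7]. Equation (7.1) also supplies the damping at every inclination.

### B. Triaxial tidal field

A static quadrupolar tide has $A=-B=r^2f\,\mathscr E$ and $C=D=-(r^2-2M^2)\mathscr E$ [27]. Here $\mathscr E=\mathscr E_{ij}\hat r^i\hat r^j$, with $\mathscr E_{ij}$ symmetric and traceless.

Put $q=\mathscr E_{ij}e^ie^j$. Then $\overline{\mathscr E}=-q/2$ and $w=-(r^2-Mr-M^2)q$, so

$$
F_0=-\tfrac52M^2q,\qquad G_0=5M^2q .
\tag{7.2}
$$

The orbital planes precess like the angular momentum of an asymmetric top. The frequencies are

$$
\omega=\omega_{nl}-\tfrac52\epsilon M^2q\,(L+2i\nu)+O(\epsilon/l+\epsilon^2l).
\tag{7.3}
$$

Let the eigenvalues be $\mathscr E_1<\mathscr E_2<\mathscr E_3$, and set $p(\varphi)=\mathscr E_1\cos^2\varphi+\mathscr E_2\sin^2\varphi$. For $\mathscr E_2<q<\mathscr E_3$, Eq. (5.2) becomes

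$$
\frac1{2\pi}\int_0^{2\pi}\sqrt{\frac{q-p(\varphi)}{\mathscr E_3-p(\varphi)}}\;d\varphi=\frac{l-j}{L},\qquad j=0,1,\dots
\tag{7.4}
$$

Each solution gives two modes, from two antipodal curves. For $q<\mathscr E_2$, exchange the indices 1 and 3.

The set $\Sigma$ consists of three points. The Theorem therefore covers all levels whose $q$ stays away from the three eigenvalues, even when multiplets overlap.

### C. Tide with a misaligned spin

Add the frame dragging of an angular momentum $\epsilon\mathbf J$ in an arbitrary direction. It contributes $2\mathbf J\cdot\mathbf e/r^3$ to $\bar H_1$. The operator $3M^2\partial_r^2+4M\partial_r$ annihilates $r^{-3}$ at $r=3M$, so

$$
F_0=\frac{2\,\mathbf J\cdot\mathbf e}{3\sqrt3M^2}-\tfrac52M^2q,\qquad G_0=5M^2q .
\tag{7.5}
$$

The spin does not enter $G_0$. It nevertheless changes the damping at first order in $\epsilon$, because it changes the curves over which $G_0$ is averaged.

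When the spin dominates, these curves approach circles about its axis $z$, and

$$
\langle G_0\rangle_\gamma\to\tfrac52M^2\mathscr E_{zz}\,(3e_z^2-1).
$$

If $\mathscr E_{zz}=0$, the first-order splitting of the damping rates disappears in this limit. The instantaneous values of $G_0$ still range from $5M^2\mathscr E_1$ to $5M^2\mathscr E_3$. Thus the damping cannot be read off a single great circle, and the first-order shifts caused by two deformations do not add.

## VIII. CONCLUSIONS

We have shown that the eikonal correspondence for deformed Schwarzschild black holes does not require axisymmetry. The modes of a multiplet are labeled by the precession curves of the photon orbital plane that enclose quantized areas. Their frequencies and damping rates are given by the energies and Lyapunov exponents of the associated tori. The result concerns true QNMs, includes all orders in the deformation, and remains valid when multiplets overlap. The averaged-radius relation of Ref. [7] is recovered at first order.

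The result has four limitations. It treats a scalar field. It assumes that the deformation is confined to a shell, although this enters only through the definition of the modes and Lemma 2. It does not locate individual inadmissible modes, which are described only by the Proposition. Finally, it does not cover the limit $l\to\infty$ at fixed $\epsilon$, where effects beyond all orders in $\epsilon$ can matter.

Extending the analysis to a Kerr background of finite spin is a natural next step. The unperturbed trapped flow is then no longer periodic, and the analog of Lemma 1 has small denominators.
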